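\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[$M_2$-rank differences for overpartitions by hand]{A short proof of the $M_2$-rank difference formulas for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn determined the $M_2$-rank differences for overpartitions modulo $3$ and $5$ by the method of Atkin and Swinnerton-Dyer, completed by a computation with modular forms. We give a short proof of all thirteen formulas which can be checked by hand. It rests on two applications of Liouville's theorem and ends with identities between polynomials of degree at most five. We also shorten the two formulas for which the existence of a simpler form was left open.
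\end{abstract}

\maketitle

\section{Introduction}
Dyson \cite{dyson} introduced the rank of a partition in order to explain Ramanujan's congruences modulo $5$ and $7$. Atkin and Swinnerton-Dyer \cite{asd} proved his conjectures by expressing all rank differences for these moduli through infinite products and Lambert series. Lovejoy and Osburn later treated several other ranks in the same way, ending with the $M_2$-rank of an overpartition \cite{LO}.

In an overpartition, the first part of each size may carry an overline. Its $M_2$-rank \cite{Lo} is obtained from half the largest part, rounded up, by subtracting the number of parts which are even or overlined, and subtracting a further $1$ if the largest part is odd and not overlined. Write $\overline{N}_2(s,\ell,n)$ for the number of overpartitions of $n$ with $M_2$-rank $s$ modulo $\ell$. As in \cite{LO}, the empty overpartition is not counted. The rank differences are
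$$
R_{st}(d)=\sum_{n\ge0}\bigl(\overline{N}_2(s,\ell,\ell n+d)-\overline{N}_2(t,\ell,\ell n+d)\bigr)y^n .
$$
With $(z_1,\dots,z_j;p)_\infty=\prod_{n\ge0}(1-z_1p^n)\cdots(1-z_jp^n)$, we abbreviate
$$
J_m=(y^m;y^m)_\infty,\qquad K=(y;y^2)_\infty,\qquad P_r=(y^r,y^{2\ell-r};y^{2\ell})_\infty,
$$
$$
\Lambda_b=\frac{(-y^\ell;y^\ell)_\infty}{(y^\ell;y^\ell)_\infty}\sum_{n\in\mathbb Z}\frac{(-1)^ny^{\ell n(n+2)}}{1-y^{2\ell n+2b}}.
$$
The following are Theorems 1.1 and 1.2 of \cite{LO}, term for term, with the variable called $y$.

\begin{thm}\label{main3}
If $\ell=3$, then
$$
R_{01}(0)=-1+\frac{J_2J_3^4}{J_1^2J_6^2},\qquad
R_{01}(1)=\frac{2J_3J_6}{J_1},\qquad
R_{01}(2)=\frac{4J_6^4}{J_2J_3^2}+6y\Lambda_1 .
$$
\end{thm}

\begin{thm}\label{main5}
If $\ell=5$, then
\begin{align*}
R_{12}(0)&=\frac{10y^2J_{10}^4P_1P_2}{J_1^3K}+\frac{2yJ_5}{K^5P_3P_4},\\
R_{12}(1)&=-6y^3\Lambda_2+\frac{4yJ_{10}^2}{K^5P_4J_5}+\frac{20y^3J_{10}^7P_1^2P_2^3}{J_1^4J_5^2},\\
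R_{12}(2)&=\frac{10yJ_{10}^3}{J_1^2P_1P_2P_3^3},\\
R_{12}(3)&=\frac{10J_{10}^3}{J_1^2P_1^3P_3P_4}-\frac{8J_5}{K^5P_2P_3},\\
R_{12}(4)&=-2y\Lambda_1+\frac{4J_2}{K^4P_2^3P_3^3},\\
R_{02}(0)&=-1+\frac{J_5^6}{K^6P_3P_4J_{10}^5}+\frac{y^2J_1J_{10}}{P_3^3P_4^3J_5}+\frac{4yJ_5^2P_1}{K^6P_4J_{10}}-\frac{10y^2J_{10}^3}{J_1^2P_2P_3^4},\\
R_{02}(1)&=2y^3\Lambda_2+\frac{2J_5^4}{K^6P_4J_{10}^3}+\frac{2y^2J_1J_{10}^3}{P_3^2P_4^3J_5^3},\\
R_{02}(2)&=\frac{4P_3J_5^2}{K^6P_4J_{10}}-\frac{10yJ_{10}^3}{J_1^2P_1P_2P_3^3},\\
R_{02}(3)&=\frac{4J_5}{K^5P_2P_3},\\
R_{02}(4)&=4y\Lambda_1-\frac{10J_{10}^3J_5P_4}{J_1^3P_1P_3}-\frac{2J_{10}(-y^2,-y^3;y^5)_\infty}{y(-y,-y^4;y^5)_\infty P_1P_2}+\frac{2J_5^2J_{10}^2P_2^5}{yK^4P_1^4J_2^3}.
\end{align*}
\end{thm}

The proof in \cite{LO} splits a Lambert series into $\ell$ pieces and recombines them using a generalized Lambert series identity. The singular piece requires an auxiliary function with its own duplication and reflection formulas. For $\ell=5$ this leaves nine identities among infinite products, which are verified by bounding orders at cusps and computing expansions. More recently, Lovejoy and Osburn \cite{LO2} obtained formulas for every modulus from the Appell--Lerch calculus of Hickerson and Mortenson \cite{HM}; see also \cite{AOS}. As explained in \cite{LO2}, passing from those formulas to a given rank difference identity again calls for a verification with modular forms.

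Our proof does not split the Lambert series. The series which generates the rank differences and the series behind $\Lambda_b$ satisfy the same $q$-difference equation. Their difference, multiplied by a theta function, is therefore elliptic, and we write it down from its poles using the logarithmic derivative $L$ of a theta function. One classical formula for $L$ then supplies every product identity that we need. Theorem \ref{main3} becomes the factorization of a difference of two cubes, and Theorem \ref{main5} becomes a few lines of polynomial arithmetic in Ramanujan's parameter $k$. Apart from elementary complex analysis, we quote only Jacobi's triple product identity and the generating function \eqref{gen} for the $M_2$-rank.

Several ingredients are borrowed. The reduction to the sums $S(b)$ below, and the plan of checking a dissection after clearing its theta denominator, come from \cite{asd,LO}. Lemma \ref{key} is a relative of the splitting theorems in \cite[Section 3]{HM}, where the remainder is a sum of theta quotients. For the role of logarithmic derivatives in Zwegers' theory of Appell--Lerch sums, see \cite{Za}. Lemma \ref{four} is classical; see \cite{ALL}. The last step for $\ell=3$ is the familiar $3$-dissection of the overpartition generating function, used similarly in \cite[Section 4]{LO2}. The product formulas \eqref{units} are known from the work of Ramanujan and Cooper \cite{Co}, and $k$ has been used before to prove theta function identities, for instance in \cite{Gu}. We prove all of these in the form needed.

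It is left open in \cite{LO} whether the formulas for $R_{02}(0)$ and $R_{02}(4)$ can be simplified. Our proof shows that two products suffice in each.

\begin{cor}\label{short}
If $\ell=5$, then
\begin{align*}
R_{02}(0)&=-1+\frac{J_{10}P_4P_5}{P_2^2P_3^2}+\frac{10yJ_{10}}{P_1^3P_2^4P_3^5P_4P_5},\\
R_{02}(4)&=4y\Lambda_1+\frac{2J_{10}P_4^2}{P_1P_2^7P_3^8}+\frac{4J_{10}}{P_1^5P_2^2P_3^2P_4^3P_5^2}.
\end{align*}
\end{cor}

Section 2 fixes notation and expresses the rank differences through Lambert series. Section 3 contains the two applications of Liouville's theorem. The theorems are proved in Section 4 and the corollary in Section 5.

\section{Preliminaries}
Throughout, $\ell$ is odd, $0<|q|<1$, $y=q^\ell$, $Q=y^\ell$ and $J=J_{2\ell}$. Sums over $a$ run through the integers with $|a|<\ell/2$. For $0<|p|<1$ put
$$
P(z,p)=(z,p/z;p)_\infty,\qquad L(z,p)=\frac12-z\frac{\partial}{\partial z}\log P(z,p).
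$$
The function $L$ has simple poles at the integral powers of $p$ and no other poles in $\mathbb C^*$. From $P(pz,p)=P(1/z,p)=-z^{-1}P(z,p)$ we get
\begin{equation}\label{L}
L(pz,p)=L(z,p)+1,\qquad L(1/z,p)=-L(z,p),\qquad L(1-\varepsilon,p)=\frac1\varepsilon-\frac12+O(\varepsilon).
\end{equation}
The last formula holds because $L(z,p)-\frac{1+z}{2(1-z)}$ is regular at $z=1$ and changes sign under $z\to1/z$. We write $L(z)=L(z,Q^2)$ and
$$
E_r=L(y^r)-\frac{r}{2\ell}\quad(2\ell\nmid r),\qquad E_0=0.
$$
We shall use without comment the rules
$$
E_{2\ell+r}=E_r=-E_{-r},\qquad E_\ell=0,\qquad P_{2\ell-r}=P_r,\qquad P_{2\ell+r}=-y^{-r}P_r.
$$

Jacobi's triple product identity gives
$$
\theta(z):=\sum_{n\in\mathbb Z}(-z)^nQ^{n^2}=JP(Qz,Q^2),\qquad
\varphi:=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\frac{(q;q)_\infty}{(-q;q)_\infty}.
$$
Thus $\theta(1/z)=\theta(z)=-Qz\,\theta(Q^2z)$. Sorting the terms of $\varphi$ by $n$ modulo $\ell$, we find
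\begin{equation}\label{phi}
\varphi=\sum_a\theta_a,\qquad\text{where}\quad \theta_a=\theta_{-a}=(-1)^aq^{a^2}\theta(y^{-2a})=(-1)^aq^{a^2}JP_{\ell-2a}.
\end{equation}

Lovejoy \cite{Lo} showed that the nonempty overpartitions of $M_2$-rank $m$ have the generating function
\begin{equation}\label{gen}
\frac2\varphi\sum_{n\ge1}(-1)^{n+1}q^{n^2+2|m|n}\,\frac{1-q^{2n}}{1+q^{2n}}.
\end{equation}
Let $\mathcal R_{st}=\sum_{d=0}^{\ell-1}q^dR_{st}(d)$. Writing $x$ for $q^{2n}$, define
$$
S(b)=\sum_{n\ne0}\frac{(-1)^nq^{n^2+2bn}}{1-y^{2n}}=\sum_{n\ge1}(-1)^nq^{n^2}\,\frac{x^b-x^{\ell-b}}{1-x^\ell},\qquad
T_b=S(b)+\frac12-\frac b\ell .
$$
Then $T_0=\varphi/2$ and $T_{\ell-b}=-T_b$. For $0\le s\le\ell$, the sum of $x^{|m|}$ over $m\equiv s\pmod\ell$ is $(x^s+x^{\ell-s})/(1-x^\ell)$. Its value at $s=b-1$ minus its value at $s=b+1$, multiplied by $(1-x)/(1+x)$, equals $(x^{-1}-2+x)(x^b-x^{\ell-b})/(1-x^\ell)$. So \eqref{gen} gives
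$$
\varphi\,\mathcal R_{b-1,b+1}=4T_b-2T_{b-1}-2T_{b+1}\qquad(0<b<\ell).
$$
Since \eqref{gen} is even in $m$, we obtain
\begin{align}
\varphi\,(1+\mathcal R_{01})&=6T_1&&(\ell=3),\label{R3}\\
\varphi\,\mathcal R_{12}=6T_2-2T_1,\qquad\varphi\,(1+\mathcal R_{02})&=4T_1-2T_2&&(\ell=5).\label{R5}
\end{align}

\section{Two lemmas}
We use Liouville's theorem in the following form: a holomorphic function on $\mathbb C^*$ which is invariant under $z\to pz$ is constant. The first lemma compares the two series
$$
F(z)=\sum_{n\in\mathbb Z}\frac{(-1)^nq^{n^2}}{1-zy^{2n}},\qquad
G(z)=\frac1{\theta(1)}\sum_{n\in\mathbb Z}\frac{(-1)^nQ^{n^2}}{1-zQ^{2n}}.
$$

\begin{lem}\label{key}
As meromorphic functions on $\mathbb C^*$,
\begin{equation}\label{keyeq}
\theta(z)\bigl(F(z)-\varphi G(z)\bigr)=\sum_a\theta_a\bigl(L(zy^{2a})-L(z)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The substitutions $n\to n+\ell$ and $n\to-n$ give, respectively,
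\begin{equation}\label{shift}
QzF(z)=-\sum_{n\in\mathbb Z}(-1)^nq^{n^2}\frac{Q^2zy^{2n}}{1-Q^2zy^{2n}},\qquad
F(1/z)=-\sum_{n\in\mathbb Z}(-1)^nq^{n^2}\frac{zy^{2n}}{1-zy^{2n}}.
\end{equation}
Hence $F(Q^2z)+QzF(z)=\varphi$ and $F(z)+F(1/z)=\varphi$. Replacing $(q,\ell)$ by $(Q,1)$ turns $F/\varphi$ into $G$, so $\varphi G$ satisfies the same two equations. The left side of \eqref{keyeq} is therefore invariant under $z\to Q^2z$ and changes sign under $z\to1/z$. The right side has both properties by \eqref{L} and $\theta_a=\theta_{-a}$.

Up to powers of $Q^2$, the only possible poles are the points $y^{-2a}$ with $|a|<\ell/2$. By \eqref{phi}, both sides have principal part $\theta_a/(1-zy^{2a})$ there if $a\ne0$, and $(\theta_0-\varphi)/(1-z)$ if $a=0$. The difference of the two sides is thus a constant. It changes sign under $z\to1/z$, so it is zero.
\end{proof}

The second formula in \eqref{shift}, with $(Q,1)$ for $(q,\ell)$, also shows that
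\begin{equation}\label{GLambda}
G(y^{-2b})=-y^{2b}\Lambda_b .
\end{equation}
The next lemma turns sums of values of $L$ into products.

\begin{lem}\label{four}
If none of $z,u,v,zuv\in\mathbb C^*$ is an integral power of $p$, then
$$
L(z,p)+L(u,p)+L(v,p)-L(zuv,p)=\frac{(p;p)_\infty^2\,P(zu,p)P(zv,p)P(uv,p)}{P(z,p)P(u,p)P(v,p)P(zuv,p)}.
$$
\end{lem}

\begin{proof}
By continuity we may assume that $uv$ is not a power of $p$. Both sides are invariant under $z\to pz$ and $z\to1/(zuv)$. Up to these symmetries their only pole is $z=1$, where both have principal part $1/(1-z)$. So their difference is constant, and both vanish at $z=1/u$.
\end{proof}

With $p=Q^2$ and $(z,u,v)=(y^a,y^b,y^c)$ this reads
\begin{equation}\label{abc}
E_a+E_b+E_c-E_{a+b+c}=J^2\,\frac{P_{a+b}P_{a+c}P_{b+c}}{P_aP_bP_cP_{a+b+c}}.
\end{equation}

\section{Proofs of Theorems \ref{main3} and \ref{main5}}
We first read off $T_b$ from Lemma \ref{key}.

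\begin{prop}\label{T}
For $0<b<\ell/2$,
$$
T_b=(-1)^{b+1}q^{b(2\ell-b)}\varphi\Lambda_b-E_{\ell-2b}+\sum_a\frac{\theta_a}{\theta_b}\bigl(E_{2a-2b}+E_{2b}\bigr).
$$
\end{prop}

\begin{proof}
Put $z=(1-\varepsilon)y^{-2b}$. Replacing $n$ by $n+b$ in $F$, and using $z\theta'(z)/\theta(z)=\frac12-L(Qz)$, we find
\begin{align*}
F(z)&=(-1)^bq^{b^2}\bigl(\varepsilon^{-1}+S(b)+O(\varepsilon)\bigr),\\
\theta(z)&=(-1)^bq^{-b^2}\theta_b\bigl(1+(E_{\ell-2b}-b/\ell)\varepsilon+O(\varepsilon^2)\bigr).
\end{align*}
By \eqref{L} and \eqref{GLambda}, the coefficients of $\varepsilon^0$ in \eqref{keyeq} give
$$
\theta_b\Bigl(S(b)+E_{\ell-2b}-\frac b\ell+(-1)^bq^{b(2\ell-b)}\varphi\Lambda_b\Bigr)
=-\frac{\theta_b}2+\sum_a\theta_a\Bigl(E_{2a-2b}+E_{2b}+\frac a\ell\Bigr).
$$
Since $\sum_a a\theta_a=0$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For $\ell=3$, Proposition \ref{T} says that $T_1=q^5\varphi\Lambda_1+3E_2-E_1$. The cases $(a,b,c)=(1,1,2)$ and $(2,2,3)$ of \eqref{abc} are
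$$
2E_1+2E_2=\frac{J^2P_3^2}{P_1^2P_2},\qquad 2E_2-E_1=-\frac{yJ^2P_1}{P_2P_3}.
$$
The first plus eight times the second is $6(3E_2-E_1)$, and $\varphi=J(P_3-2qP_1)$ by \eqref{phi}. Hence \eqref{R3} becomes
$$
1+\mathcal R_{01}-6q^5\Lambda_1=\frac{J}{P_1^2P_2P_3}\cdot\frac{P_3^3-8q^3P_1^3}{P_3-2qP_1}
=\frac{JP_3}{P_1^2P_2}+q\,\frac{2J}{P_1P_2}+q^2\frac{4J}{P_2P_3}.
$$
Now separate the exponents of $q$ modulo $3$ and insert $J=J_6$, $P_1=J_1J_6/(J_2J_3)$, $P_2=J_2/J_6$ and $P_3=J_3^2/J_6^2$.
\end{proof}

From now on $\ell=5$. We set
$$
k=\frac{yP_1P_2}{P_3P_4},\qquad h=1+k-k^2,\qquad D=1-4k-k^2,\qquad C=\frac{J^2P_3^2P_4}{P_1P_2^2P_5}.
$$

\begin{prop}\label{kprop}
We have
\begin{equation}\label{Ck}
C=E_1+2E_2,\quad Ck=E_1-E_2-E_4,\quad Ck^2=E_2-E_3-E_4,\quad Ck^3=E_3-2E_4
\end{equation}
and
\begin{equation}\label{units}
1-k=\frac{P_1P_4P_5}{P_2P_3^2},\quad 1+k=\frac{P_2^2P_5}{P_1P_4^2},\quad h=\frac{P_2^3P_4}{P_1P_3^3},\quad D=P_1^4P_2^3P_3^2P_4P_5^2.
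\end{equation}
\end{prop}

\begin{proof}
The equations \eqref{Ck} are the cases $(1,2,2)$, $(2,4,5)$, $(3,4,5)$ and $(4,4,5)$ of \eqref{abc}. They imply
$$
C(1-k)=3E_2+E_4,\qquad C(1+k)=2E_1+E_2-E_4,\qquad Ch=2E_1+E_3.
$$
These are the left sides of \eqref{abc} for $(2,2,2)$, $(1,1,2)$ and $(1,1,3)$. Dividing the right sides by $C$ gives the first three formulas in \eqref{units}.

For the fourth, the factorization $P(-z,Q)P(z,Q^2)P(Qz,Q^2)=P(z^2,Q^2)$ and its logarithmic derivative give
\begin{equation}\label{minus}
P(-y^r,Q)=\frac{P_{2r}}{P_rP_{r+5}},\qquad L(-y^r,Q)=2E_{2r}-E_r-E_{r+5}+\frac r5 .
\end{equation}
Apply Lemma \ref{four} with $p=Q$ and $z=u=v=-y$, noting that $(Q;Q)_\infty^2=J^2P_5$ and $P(y^2,Q)=P_2P_3$. We obtain
\[
CD=-3E_1+5E_2+E_3+5E_4=3L(-y,Q)-L(-y^3,Q)=J^2P_1^3P_2P_3^4P_4^2P_5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
Put
$$
x_0=1,\qquad x_1=q\frac{P_3}{P_5},\qquad x_2=q^2\frac{P_2}{P_4},\qquad x_3=q^3\frac{P_1}{P_3},\qquad x_4=q^4\frac{P_1}{P_5}.
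$$
By \eqref{phi} we have $\varphi=JP_5(1-2x_1+2x_4)$, $\theta_2/\theta_1=-x_3$ and $\theta_1/\theta_2=-x_2/k$. So Proposition \ref{T} gives
\begin{align*}
T_1&=q^9\varphi\Lambda_1+2E_2-E_3-E_4-(3E_2+E_4)x_3,\\
T_2&=-q^{16}\varphi\Lambda_2-E_1+E_2+2E_4+(E_2-3E_4)x_2/k .
\end{align*}
Insert these in \eqref{R5} and use \eqref{Ck}. The series
$$
M_{12}=\mathcal R_{12}+2q^9\Lambda_1+6q^{16}\Lambda_2,\qquad M_{02}=1+\mathcal R_{02}-4q^9\Lambda_1-2q^{16}\Lambda_2
$$
then satisfy $\varphi M_{st}=CW_{st}$, where
\begin{equation}\label{W}
\begin{aligned}
W_{12}&=-6k-4k^2-2k^3+6k(1+k)x_2+2(1-k)x_3,\\
W_{02}&=1+k+5k^2+k^3-2k(1+k)x_2-4(1-k)x_3 .
\end{aligned}
\end{equation}
This accounts for the Lambert series and the term $-1$ in the theorem. It remains to show that the products in the formulas for $R_{st}(d)$, weighted by $q^d$, add up to $M_{st}$.

We first express these products through $k$, which only requires comparing exponents. With $e=(y^5;y^{10})_\infty$ we have
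$$
e^2=P_5,\qquad J_1=P_1P_2P_3P_4eJ,\qquad J_2=P_2P_4J,\qquad J_5=eJ,\qquad K=P_1P_3e,
$$
and $(-y^2,-y^3;y^5)_\infty/(-y,-y^4;y^5)_\infty=P_1P_4^2/(P_2^2P_3)$ by \eqref{minus}. Apart from its coefficient and its power of $y$, each product thus has the form $J/(P_1^{n_1}\cdots P_5^{n_5})$. We record it by the string $n_1\dots n_5$, with a bar for a minus sign. The five products
$$
B_d=\frac{Jq^{-d}x_d}{P_1P_2D}\qquad(0\le d\le4)
$$
have the strings $54212$, $54113$, $53222$, $44312$ and $44213$. The table lists the products of Theorem \ref{main5} in order, their quotients by $B_d$ as given by \eqref{units}, and the sum $f_d$ of these quotients.
{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\text{strings}&\text{terms divided by }B_d&f_d\\ \hline
R_{12}(0)&32432,\ 50612&10k^2+2kh&2k+12k^2-2k^3\\
R_{12}(1)&50513,\ 21443&4kh+20k^3&4k+4k^2+16k^3\\
R_{12}(2)&33521&10k(1-k)&10k-10k^2\\
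R_{12}(3)&52331,\ 51602&10(1+k)-8h&2+2k+8k^2\\
R_{12}(4)&427\bar12&4(1-k)h&4-8k^2+4k^3\\ \hline
R_{02}(0)&60710,\ \bar1\bar1220,\ 50612,\ 23621&(1-k^2)h+k^2D+4kh-10k^2(1-k)&1+5k-7k^2+k^3\\
R_{02}(1)&60611,\ \bar1\bar1121&2(1-k^2)h+2k^2D&2+2k-2k^2-10k^3\\
R_{02}(2)&60512,\ 33521&4h-10k(1-k)&4-6k+6k^2\\
R_{02}(3)&51602&4h&4+4k-4k^2\\
R_{02}(4)&43421,\ 031\bar20,\ 8\bar2431&-10(1-k^2)-\frac2k(1-k)D+\frac2k(1+k)^2h&6-2k+6k^2-2k^3
\end{array}
$$}%
For example, the second product in $R_{12}(0)$ is $2yJ/(P_1^5P_3^6P_4P_5^2)$, and its quotient by $B_0$ is $2yP_2^4/P_3^4=2kh$.

We must prove that $M_{st}=\sum_dq^dB_df_d$. Multiply by $\varphi D/C$ and note that $J^2P_5/(P_1P_2)=C(1-k^2)$ by \eqref{units}. The claim becomes
\begin{equation}\label{goal}
DW_{st}=(1-k^2)(1-2x_1+2x_4)\sum_{d=0}^4f_dx_d .
\end{equation}
Again by \eqref{units},
\begin{gather*}
x_1^2=\frac{x_2}{1-k^2},\qquad x_1x_2=\frac{x_3}{1-k},\qquad x_1x_3=x_4,\qquad x_1x_4=\frac{k}{1-k^2},\\
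x_2x_4=kx_1,\qquad x_3x_4=\frac{kx_2}{1+k},\qquad x_4^2=\frac{kx_3}{1-k^2}.
\end{gather*}
Hence the right side of \eqref{goal} is the combination of $x_0,\dots,x_4$ with the following coefficients.
{\small
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\text{coefficient}&\text{value for }st=12&\text{value for }st=02\\ \hline
x_0&(1-k^2)f_0+2k(f_1-f_4)&-6k+20k^2+20k^3+12k^4+2k^5&1-3k-20k^3-9k^4-k^5\\
x_1&(1-k^2)(f_1-2f_0+2kf_2)&0&0\\
x_2&(1-k^2)f_2-2f_1+2k(1-k)f_3&6k-18k^2-30k^3-6k^4&-2k+6k^2+10k^3+2k^4\\
x_3&(1-k^2)f_3-2(1+k)f_2+2kf_4&2-10k+6k^2+2k^3&-4+20k-12k^2-4k^3\\
x_4&(1-k^2)(f_4-2f_3+2f_0)&0&0
\end{array}
$$}%
Each value is $D=1-4k-k^2$ times the corresponding coefficient in \eqref{W}. This proves \eqref{goal}. Since $B_df_d$, $\Lambda_1$ and $\Lambda_2$ are series in $y=q^5$, separating the exponents of $q$ modulo $5$ gives the ten formulas.
\end{proof}

\section{Proof of Corollary \ref{short}}

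\begin{proof}
For $st=02$, the polynomials in the first table can be written as
$$
f_0=(1-k)D+10k(1-k),\qquad f_4=2(1-k)^3+4(1+k).
$$
Insert these in $R_{02}(0)=-1+B_0f_0$ and $R_{02}(4)=4y\Lambda_1+B_4f_4$, and apply \eqref{units} to each term.
\end{proof}

\end{document}
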